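\documentclass[12pt]{amsproc}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fil}{\mathscr{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\us}{\underline{s}}
\newcommand{\uref}{u^{\rm ref}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{as}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Parareal algorithms for SPDEs with multiplicative noise]
{Optimal convergence rates of parareal algorithms for parabolic
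stochastic PDEs with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strong convergence rates of parareal algorithms for stochastic heat equations with multiplicative noise on the $d$-dimensional torus. Let $\alpha<\frac12$ be the time regularity of the solution, and let there be $N$ coarse steps of size $\Delta T$. With the exponential Euler scheme as the coarse integrator, the error after $k$ iterations is of size $\Delta T^{(k+1)\alpha}(\sum_{j\le N}j^{-d/2})^{\lceil k/2\rceil/2}$, and this is sharp. For space-time white noise, every second iteration thus gains no order. No linear coarse integrator based on Wiener increments does better.

We construct a coarse integrator which attains the order $(k+1)\alpha$ in every dimension. We prove that no coarse integrator, linear or not, which reads a bounded number of linear functionals of each mode of the noise per step can gain more than $\alpha$ per iteration. Finally, a nested algorithm reaches the accuracy of the sequential scheme of step $\delta t$, with a constant multiple of its work, in parallel time $O(\delta t^{-\varepsilon})$.
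\end{abstract}

\maketitle

\section{Introduction}

Time discretizations of parabolic Stochastic Partial Differential Equations (SPDEs) converge slowly, because the solutions are rough. For the heat equation driven by space-time white noise, Euler schemes have strong order $\frac14$, see~\cite{Gy,ACQ}. When the noise is additive, sampling stochastic convolutions instead of Wiener increments raises this order~\cite{JK,DGK}. When it is multiplicative, Davie and Gaines~\cite{DG} showed that other linear functionals of the noise do not improve the rate. Accurate trajectories then require very many time steps, and one would like to compute them in parallel.

We consider the time discretization of
\[
\frac{\partial u(t,x)}{\partial t}=\Delta u(t,x)+f(u(t,x))+\sigma(u(t,x))\dot W^Q(t,x),\qquad (t,x)\in[0,T]\times\T^d .
\]
The noise is white in time. Its spatial covariance is such that the solution is $\alpha$-H\"older continuous in time in the mean-square sense, with $\alpha\in(0,\frac12)$. The main example is space-time white noise, for which $d=1$ and $\alpha=\frac14$.

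The parareal algorithm of Lions, Maday and Turinici~\cite{LMT} divides $[0,T]$ into $N$ intervals of length $\Delta T$. On the $n$-th interval it uses a fine integrator $\F_n$, of step size $\delta t$, and a cheap coarse integrator $\G_n$, through the iteration
\[
u_{n+1}^{(k+1)}=\G_n(u_n^{(k+1)})+\F_n(u_n^{(k)})-\G_n(u_n^{(k)}).
\]
The $N$ fine problems of one iteration are solved simultaneously. The central question is how much each iteration adds to the order of convergence in $\Delta T$.

For deterministic problems we refer to~\cite{GV,Ga}, and to~\cite{LLWZ} for recent results on semilinear parabolic equations. Stochastic differential equations are treated in~\cite{Bal,ZWZ}, stochastic Schr\"odinger equations with additive noise in~\cite{HWZ}, and stochastic Maxwell equations with trace-class multiplicative noise in~\cite{ZZJ}. The closest work is that of Br\'ehier and Wang~\cite{BW}, on parabolic SPDEs with additive noise in dimension one. They prove that the order saturates if the coarse integrator is the implicit Euler scheme. For the exponential Euler scheme they obtain essentially the order $(k+1)\alpha$, with an improvement for $k\ge2$, and their cost analysis singles out one iteration as the best choice. They leave open the cases of multiplicative noise, of higher dimension and of other integrators. A three-level method for linear equations with additive noise is analyzed in~\cite{ZX}. We know of no earlier rate for parareal algorithms applied to parabolic SPDEs with multiplicative noise, and of no lower bound valid for all coarse integrators.

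This article answers the three questions of~\cite{BW} for the equation above. The rates involve the quantity
\[
\Lambda_N=\sum_{j=1}^Nj^{-d/2},
\]
which is of size $\sqrt N$ if $d=1$, $\log N$ if $d=2$, and $1$ if $d\ge3$.

First, let the coarse integrator be the exponential Euler scheme. Theorem~\ref{theo:expo} bounds the error after $k$ iterations by
\begin{equation}\label{eq:rate}
C\,\Delta T^{(k+1)\alpha}\,\Lambda_N^{\frac12\lceil k/2\rceil}.
\end{equation}
This bound is sharp. Moreover, by Theorem~\ref{theo:linear}, it cannot be improved by any linear coarse integrator based on Wiener increments. For white noise the order is $\frac14(\lfloor k/2\rfloor+1)$, so that, in contrast with the additive case, one iteration gains nothing. The cause is that the noise, when multiplied by an error which oscillates at the scale $\sqrt{\Delta T}$, creates a slowly varying error of the same size. The heat semigroup does not damp the latter.

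Second, we introduce an accelerated coarse integrator. It applies the heat semigroup, and then performs a pointwise Euler step in which a stochastic convolution replaces the Wiener increment. It attains the order $(k+1)\alpha$ in every dimension (Theorem~\ref{theo:acc}). For white noise the exact orders compare as follows.
\[
\begin{array}{l|cccccc}
k&0&1&2&3&4&5\\ \hline
\text{exponential Euler}&1/4&1/4&1/2&1/2&3/4&3/4\\
\text{accelerated Euler}&1/4&1/2&3/4&1&5/4&3/2
\end{array}
\]

Third, this gain per iteration is the best possible. Suppose that the coarse integrator reads, at each step, a bounded number of linear functionals of each Fourier mode of the noise. If it is linear and the noise is white, the order is at most $(k+1)/4$ (Theorem~\ref{theo:linear}). For an arbitrary coarse integrator, in any dimension, the order is at most $(k+2)\alpha$ (Theorem~\ref{theo:general}). This second bound concerns the oscillations of the error, for which the accelerated integrator attains it exactly.

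Fourth, the error estimates yield an almost complete parallelization. For every $\varepsilon>0$, a nested parareal algorithm reaches the accuracy $\delta t^\alpha$ of the sequential scheme with $O(\delta t^{-1})$ steps in total, in parallel time $O(\delta t^{-\varepsilon})$ (Theorem~\ref{theo:cost}).

Several ideas come from earlier work. From~\cite{BW} we take the analysis of residual operators in more than one norm, but we use pointwise moments, as in~\cite{Wa,Da,Gy}, which accommodates Nemytskii operators. The accelerated integrator combines the stochastic convolutions of~\cite{JK} with the fact that the solution locally resembles $\sigma(u)$ times a Gaussian field, see for instance~\cite{FKM}. The lower bounds extend the conditional variance arguments of~\cite{CC,DG}, which correspond to $k=0$, by means of the orthogonality behind Hoeffding's decomposition~\cite{Ho}. Hierarchies of time grids are standard in multigrid reduction in time~\cite{FFKMS}.

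The upper bounds hold for general $f$ and $\sigma$ with bounded derivatives. The lower bounds are proved for $f=0$ and $\sigma(u)=u$, the example used in~\cite{DG}. Spatial discretization, other boundary conditions and superlinear coefficients are not considered.

Section~\ref{sec:setting} contains the assumptions and Section~\ref{sec:algo} the algorithms. The two coarse integrators are studied in Sections~\ref{sec:expo} and~\ref{sec:acc}. Lower bounds are proved in Section~\ref{sec:lower}, and the cost is analyzed in Section~\ref{sec:cost}. The proof of an auxiliary lemma occupies Section~\ref{sec:aux}.

\section{Setting}\label{sec:setting}

Let $\T^d=\R^d/\Z^d$, with distance $|x-y|$. We study the It\^o equation
\begin{equation}\label{eq:SPDE}
du(t)=Au(t)\,dt+f(u(t))\,dt+\sigma(u(t))\,dW^Q(t),\qquad u(0)=u_0,
\end{equation}
on a probability space with filtration $(\fil_t)_{t\ge0}$. For a real random variable $X$ and a random field $h$ on $\T^d$, let
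\[
\|X\|_q=(\E|X|^q)^{1/q},\qquad \|h\|_q=\sup_{x\in\T^d}\|h(x)\|_q,\qquad q\in[2,\infty).
\]
Constants $C$ may depend on $d$, $q$, the number of iterations, the constants in the assumptions below, and an upper bound for $T$. They never depend on the time-step sizes.

\subsection{Linear operator $A$}

The operator $A$ is the Laplacian on $\T^d$. For $r\in\Z^d$, one has $Ae_r=-\lambda_re_r$, where $e_r(x)=e^{2\pi{\rm i}r\cdot x}$ and $\lambda_r=4\pi^2|r|^2$. Fourier coefficients are denoted by $\hat\phi(r)$. Let $P_t=e^{tA}$, with kernel $p_t$, where $p_0$ is the Dirac mass. Periodizing the corresponding bounds on $\R^d$ gives
\begin{equation}\label{eq:kernel}
\Bigl(1+\frac{|x|}{\sqrt t}\Bigr)p_t(x)+\sqrt t\,|\nabla p_t(x)|+t\,|\partial_tp_t(x)|\le Cp_{2t}(x).
\end{equation}
Moreover $|p_t|_{L^2}^2\le Ct^{-d/2}$ for $t$ in a bounded interval.

\subsection{Nonlinear coefficients}

\begin{as}\label{ass:coef}
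The functions $f,\sigma:\R\to\R$ are of class $\mathcal C^2$, with bounded first and second derivatives.
\end{as}

Write $\sigma_0=f$ and $\sigma_1=\sigma$. The divided difference $\sigma_i[a,a']=\int_0^1\sigma_i'(a'+\theta(a-a'))d\theta$ is bounded and Lipschitz continuous on $\R^2$, and
\begin{multline}\label{eq:four}
\sigma_i(a)-\sigma_i(a')-\sigma_i(b)+\sigma_i(b')\\
=\sigma_i[b,b']\,(a-a'-b+b')+\bigl(\sigma_i[a,a']-\sigma_i[b,b']\bigr)(a-a').
\end{multline}

\subsection{Wiener process}

\begin{as}\label{ass:Q}
There exists $\alpha\in(0,\frac12)$ such that $\nu:=\frac d2-1+2\alpha$ is nonnegative, and the covariance operator of the $(\fil_t)$-Wiener process $W^Q$ satisfies $0\le Q\le C(I-A)^{-\nu}$ on $L^2(\T^d)$.
\end{as}

Thus $\alpha\in[\frac14,\frac12)$ if $d=1$, and $\alpha\in(0,\frac12)$ if $d\ge2$. Space-time white noise corresponds to $\nu=0$. Define $|\phi|_*=|\phi|_{L^2}$ if $\nu=0$, and
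\[
|\phi|_*^2=\int_0^1\varrho^{\nu-1}|P_\varrho\phi|_{L^2}^2\,d\varrho\qquad\text{if }\nu>0 .
\]
By Parseval's identity this norm is equivalent to $|(I-A)^{-\nu/2}\phi|_{L^2}$. Since $\nu-\frac d2=2\alpha-1<0$,
\begin{equation}\label{eq:pstar}
|p_t|_*^2\le Ct^{2\alpha-1}.
\end{equation}

To treat the drift and the noise together, let $Z^0(ds,dy)=ds\,dy$ and $Z^1(ds,dy)=W^Q(ds,dy)$. For a predictable field $\psi$ and $i\in\{0,1\}$,
\begin{equation}\label{eq:BDG}
\Bigl\|\int_0^T\!\!\int_{\T^d}\psi(s,y)Z^i(ds,dy)\Bigr\|_q^2\le C\int_0^T\bigl\|\,|\psi(s)|_*\bigr\|_q^2\,ds .
\end{equation}
For $i=1$ this follows from the Burkholder--Davis--Gundy inequality, and for $i=0$ from $|\hat\phi(0)|\le C|\phi|_*$. If $\nu>0$, Minkowski's inequality gives
\begin{equation}\label{eq:Mink}
\bigl\|\,|\psi(s)|_*\bigr\|_q^2\le\int_0^1\varrho^{\nu-1}\int_{\T^d}\|P_\varrho\psi(s,z)\|_q^2\,dz\,d\varrho .
\end{equation}
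Consequently, for all $\nu\ge0$, if $\|\psi(s,y)\|_q\le\phi(y)$ for all $y$, then $\|\,|\psi(s)|_*\|_q\le|\phi|_*$. This will be used together with~\eqref{eq:BDG} without further mention.

\subsection{Well-posedness}

\begin{as}\label{ass:init}
The field $u_0$ is $\fil_0$-measurable. For every $q$ there exists $M_q$ such that $\|u_0\|_q\le M_q$ and $\|u_0(x)-u_0(y)\|_q\le M_q|x-y|^{2\alpha}$.
\end{as}

Assumptions~\ref{ass:coef}--\ref{ass:init} hold throughout. Picard iteration, based on~\eqref{eq:pstar} and~\eqref{eq:BDG}, shows as in~\cite{Wa,Da} that~\eqref{eq:SPDE} has a unique mild solution with $\sup_{t\le T}\|u(t)\|_q<\infty$ for all $q$.

\section{Parareal algorithms}\label{sec:algo}

\subsection{Fine and coarse integrators}

Let $T=N\Delta T$ and $\Delta T=J\delta t$ with $N,J\in\N$. We abbreviate $\tau=\Delta T$, and set $t_n=n\tau$ and $I_n=[t_n,t_{n+1})$. Let $\us$ be the largest multiple of $\delta t$ not exceeding $s$. We also allow $\delta t=0$, with $\us=s$. Let $\X_n$ be the space of $\fil_{t_n}$-measurable fields $u$ with $\|u\|_2<\infty$.

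The fine integrator is the exponential Euler scheme of step $\delta t$, or the exact flow if $\delta t=0$. That is, for $u\in\X_n$ one has $\F_n(u)=v(t_{n+1})$, where
\[
v(t,x)=P_{t-t_n}u(x)+\sum_{i=0}^1\int_{t_n}^t\!\int_{\T^d}p_{t-\us}(x-y)\,\sigma_i(v(\us,y))\,Z^i(ds,dy).
\]
Let $v'$ correspond to $u'\in\X_n$, and let $h=u-u'$. By~\eqref{eq:pstar},~\eqref{eq:BDG} and Gronwall's lemma, for $t\in[t_n,t_{n+1}]$,
\begin{equation}\label{eq:local}
\begin{aligned}
\|v(t)\|_q&\le C(1+\|u\|_q),&\|v(t)-P_{t-t_n}u\|_q&\le C\tau^\alpha(1+\|u\|_q),\\
\|v(t)-v'(t)\|_q&\le C\|h\|_q,&\|v(t)-v'(t)-P_{t-t_n}h\|_q&\le C\tau^\alpha\|h\|_q .
\end{aligned}
\end{equation}

The first coarse integrator is the exponential Euler scheme
\[
\G_n^{\rm expo}(u)=P_\tau\Bigl(u+\tau f(u)+\sigma(u)\bigl(W^Q(t_{n+1})-W^Q(t_n)\bigr)\Bigr).
\]
The second one is the accelerated Euler scheme
\begin{equation}\label{eq:acc}
\G_n^{\rm acc}(u)=w+\tau f(w)+\sigma(w)\,O_n,\qquad w=P_\tau u,\qquad O_n=\int_{I_n}P_{t_{n+1}-\us}\,dW^Q(s).
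\end{equation}
The product $\sigma(w)O_n$ is pointwise. The Gaussian fields $O_n$ do not depend on the solution, so they are computed once, in parallel. In the Fourier basis, this is a weighted sum of the same fine increments whose plain sum is $W^Q(t_{n+1})-W^Q(t_n)$.

\subsection{The parareal algorithm and the reference solution}

All the following sequences start from $u_0$. The parareal iterates and the reference solution are defined by
\begin{equation}\label{eq:parareal}
\begin{gathered}
u_{n+1}^{(0)}=\G_n(u_n^{(0)}),\qquad
u_{n+1}^{(k+1)}=\G_n(u_n^{(k+1)})+\F_n(u_n^{(k)})-\G_n(u_n^{(k)}),\\
\uref_{n+1}=\F_n(\uref_n).
\end{gathered}
\end{equation}

\subsection{Error and residual operators}

Let $\epsilon_n^{(k)}=u_n^{(k)}-\uref_n$ and $\RR_n=\F_n-\G_n$. Then
\begin{equation}\label{eq:error}
\begin{aligned}
\epsilon_{n+1}^{(0)}&=\G_n(u_n^{(0)})-\G_n(\uref_n)-\RR_n(\uref_n),\\
\epsilon_{n+1}^{(k+1)}&=\G_n(u_n^{(k+1)})-\G_n(\uref_n)+\RR_n(u_n^{(k)})-\RR_n(\uref_n).
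\end{aligned}
\end{equation}
We measure separately the size of a field and its oscillations at the scale $\sqrt\tau$:
\[
[h]_q=\sup_{|x-y|\le\sqrt\tau}\|h(x)-h(y)\|_q,\qquad \nn{h}_q=\|h\|_q+\tau^{-\alpha}[h]_q .
\]
For a sequence $h=(h_n)$, the notations $\|h\|_q$ and $[h]_q$ include a maximum over $n$. A sequence $u_n\in\X_n$ is called \emph{regular} if $\nn{u}_q\le C$ for every $q$.

Let $\chi(z,y)=1+|z-y|/\sqrt\tau$. Subdividing a geodesic gives $\|h(z)-h(y)\|_q\le\chi(z,y)[h]_q$. By~\eqref{eq:kernel} it follows that, for $t,t'\in[0,\tau]$,
\begin{equation}\label{eq:osc}
\|P_th(z)-P_{t'}h(y)\|_q\le C\chi(z,y)[h]_q,\qquad \sqrt t\,\|\nabla P_th\|_q\le C[h]_q .
\end{equation}
In particular, if $u$ is regular and $v$ is the fine solution starting from $u_m$, then~\eqref{eq:local} yields
\begin{equation}\label{eq:close}
\|v(\us,y)-P_tu_m(z)\|_q\le C\tau^\alpha\chi(z,y),\qquad s\in I_m,\ t\in[0,\tau].
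\end{equation}

For $s\in I_m$, let $\kappa_{\rm f}(s)=\us$ and $\kappa_{\rm c}(s)=t_m$. For $\bullet\in\{{\rm f},{\rm c}\}$ and a predictable integrand $g_s(z,y)$, define
\[
\J_m^{i,\bullet}[g](z)=\int_{I_m}\int_{\T^d}p_{t_{m+1}-\kappa_\bullet(s)}(z-y)\,g_s(z,y)\,Z^i(ds,dy).
\]
The three integrators then take the same form:
\begin{equation}\label{eq:forms}
\begin{aligned}
\F_m(u)&=P_\tau u+\textstyle\sum_i\J_m^{i,\rm f}[\sigma_i(v(\us,y))],\\
\G_m^{\rm expo}(u)&=P_\tau u+\textstyle\sum_i\J_m^{i,\rm c}[\sigma_i(u(y))],\\
\G_m^{\rm acc}(u)&=P_\tau u+\textstyle\sum_i\J_m^{i,\rm f}[\sigma_i(P_\tau u(z))].
\end{aligned}
\end{equation}
Finally, for a sequence of fields $X=(X_m)$, let $\Sigma_n[X]=\sum_{m<n}P_{t_n-t_{m+1}}X_m$. The proof of the next lemma is postponed to Section~\ref{sec:aux}.

\begin{lemma}\label{lm:conv}
Fix $i\in\{0,1\}$, and let $S_n^\bullet=\Sigma_n[\J^{i,\bullet}[g]]$.

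{\rm(i)} If $\|g_s(z,y)\|_q\le\rho_m\chi(z,y)$ for $s\in I_m$, then
\[
\|S_n^\bullet\|_q^2\le C\tau^{2\alpha}\sum_{m<n}(n-m)^{2\alpha-1}\rho_m^2,\qquad \nn{S^\bullet}_q\le C\max_m\rho_m .
\]

{\rm(ii)} If $g$ does not depend on $z$ and $\|g_s\|_q\le\rho$ for all $s$, then
\[
\|S^{\rm f}-S^{\rm c}\|_q\le C\tau^\alpha\rho,\qquad \|S_n^\bullet(x)-S_n^\bullet(x')\|_q\le C|x-x'|^{2\alpha}\rho .
\]

{\rm(iii)} If in addition $g_s=\nabla\cdot\Psi_s$ with $\|\Psi_s\|_q\le\sqrt\tau\rho$, then $\|S^\bullet\|_q\le C\tau^\alpha\Lambda_N^{1/2}\rho$.
\end{lemma}

\begin{lemma}\label{lm:stab}
Let $\G$ be either of the two coarse integrators, and let $u_n,u_n'\in\X_n$ have bounded moments. Set $h=u-u'$.

{\rm(i)} The sequence $\uref$ is regular.

{\rm(ii)} If $h_0=0$ and $h_{n+1}=\G_n(u_n)-\G_n(u_n')+X_n$, then
\[
\|h\|_q\le C\|\Sigma[X]\|_q,\qquad \nn{h}_q\le C\nn{\Sigma[X]}_q .
\]

{\rm(iii)} One has $\nn{\Sigma[\RR(u)-\RR(u')]}_q\le C\|h\|_q$.
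\end{lemma}

\begin{proof}
In (ii), formula~\eqref{eq:forms} gives $h_n=\Sigma_n[X]+\sum_i\Sigma_n[\J^{i,\bullet}[g^i]]$, with integrands bounded by $\rho_m=C\|h_m\|_q$. The first estimate of Lemma~\ref{lm:conv}(i) and the discrete Gronwall lemma give the bound on $\|h\|_q$. The second estimate then gives the bound on $\nn{h}_q$.

The proof of (i) is the same, with $P_{t_n}u_0$ in place of $\Sigma_n[X]$ and $\rho_m=C(1+\|\uref_m\|_q)$, owing to~\eqref{eq:local}. It uses $u_0$ only through the bounds $\nn{u_0}_q\le C$.

In (iii), the terms $P_\tau h_m$ cancel. By~\eqref{eq:local}, the remaining integrands are bounded by $C\|h\|_q$, and Lemma~\ref{lm:conv}(i) applies.
\end{proof}

\section{Exponential Euler scheme as the coarse integrator}\label{sec:expo}

In this section $\G=\G^{\rm expo}$.

\subsection{Statement of error estimates}

\begin{theo}\label{theo:expo}
For all $k\in\N_0$ and $q\ge2$ there exists $C$ such that, for all $\Delta T$ and $\delta t$,
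\[
\max_{0\le n\le N}\|\epsilon_n^{(k)}\|_q\le C\,\Delta T^{(k+1)\alpha}\,\Lambda_N^{\frac12\lceil k/2\rceil}.
\]
\end{theo}

The order is thus $(k+1)\alpha-\frac14\lceil k/2\rceil$ if $d=1$. It is $(k+1)\alpha$ if $d\ge2$, with a logarithmic factor if $d=2$. Since $-\frac d2\le2\alpha-1$, one always has
\begin{equation}\label{eq:Lambda}
\tau^{2\alpha}\Lambda_N\le C,
\end{equation}
so the order is at least $(\lfloor k/2\rfloor+1)\alpha$. The case $k=0$, applied with the step sizes $(\delta t,0)$ in place of $(\Delta T,\delta t)$, gives the familiar estimate
\begin{equation}\label{eq:fine}
\max_n\|\uref_n-u(t_n)\|_q\le C\delta t^\alpha .
\end{equation}

\subsection{Proof of error estimates}

The theorem rests on the following property of the residual operators.

\begin{lemma}\label{lm:expo}
Let $u$ and $u'$ be regular, and $h=u-u'$. Then
\[
\|\Sigma[\RR(u)]\|_q\le C\tau^\alpha,\qquad
\|\Sigma[\RR(u)-\RR(u')]\|_q\le C\tau^\alpha\bigl(\|h\|_{2q}+\Lambda_N^{1/2}[h]_{2q}\bigr).
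\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:expo}]
By~\eqref{eq:error}, Lemma~\ref{lm:stab}(i)--(ii) and Lemma~\ref{lm:expo}, one has $\|\epsilon^{(0)}\|_q\le C\tau^\alpha$. Hence also $[\epsilon^{(0)}]_q\le C\tau^\alpha$. By Lemma~\ref{lm:stab}(ii)--(iii), $\nn{\epsilon^{(k+1)}}_q\le C\|\epsilon^{(k)}\|_q$. Therefore every $u^{(k)}$ is regular. With the convention $\|\epsilon^{(-1)}\|_q=1$, we also have
\[
[\epsilon^{(k)}]_q\le C\tau^\alpha\|\epsilon^{(k-1)}\|_q,\qquad k\ge0 .
\]
Lemmas~\ref{lm:stab}(ii) and~\ref{lm:expo} now give
\[
\|\epsilon^{(k+1)}\|_q\le C\tau^\alpha\|\epsilon^{(k)}\|_{2q}+C\tau^{2\alpha}\Lambda_N^{1/2}\|\epsilon^{(k-1)}\|_{2q}.
\]
The numbers $a_k=\tau^{(k+1)\alpha}\Lambda_N^{\lceil k/2\rceil/2}$ satisfy $a_{-1}=1$, $a_0=\tau^\alpha$ and
\[
\tau^\alpha a_k\le a_{k+1}=\tau^{2\alpha}\Lambda_N^{1/2}a_{k-1}.
\]
The result follows by induction on $k$, for all $q$ simultaneously.
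\end{proof}

\subsection{Proof of Lemma~\ref{lm:expo}}

By Lemma~\ref{lm:conv}(ii), we may replace $\J^{i,\rm c}$ by $\J^{i,\rm f}$ in the expression~\eqref{eq:forms} of $\G^{\rm expo}$. This costs $C\tau^\alpha$ in the first estimate, and $C\tau^\alpha\|h\|_q$ in the second one.

For the first estimate, the integrand then becomes $\sigma_i(v(\us))-\sigma_i(u_m)$ on $I_m$. Its norm is at most $C\tau^\alpha$ by~\eqref{eq:close}, and Lemma~\ref{lm:conv}(i) concludes.

For the second estimate, the integrand becomes
\[
g_s=\sigma_i(v(\us))-\sigma_i(v'(\us))-\sigma_i(u_m)+\sigma_i(u_m').
\]
Let $c=\sigma_i[u_m,u_m']$. This field is bounded, and $[c]_{2q}\le C\tau^\alpha$ since $u$ and $u'$ are regular. By~\eqref{eq:four},~\eqref{eq:local},~\eqref{eq:close} and H\"older's inequality,
\[
\bigl\|g_s-c\,(P_{\us-t_m}h_m-h_m)\bigr\|_q\le C\tau^\alpha\|h\|_{2q}.
\]
Next, $P_{\us-t_m}h_m-h_m=\nabla\cdot\Psi_s$, where $\Psi_s=\int_0^{\us-t_m}\nabla P_th_m\,dt$. With $\bar c=P_\tau c$, the bounds~\eqref{eq:osc} give
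\[
\|\nabla\cdot\Psi_s\|_{2q}+\tau^{-1/2}\|\Psi_s\|_{2q}\le C[h]_{2q},\qquad
\|c-\bar c\|_{2q}+\sqrt\tau\,\|\nabla\bar c\|_{2q}\le C\tau^\alpha .
\]
In the identity
\[
c\,\nabla\cdot\Psi_s=\nabla\cdot(\bar c\,\Psi_s)+(c-\bar c)\nabla\cdot\Psi_s-\nabla\bar c\cdot\Psi_s,
\]
the last two terms thus have norm at most $C\tau^\alpha[h]_{2q}\le C\tau^\alpha\|h\|_{2q}$. The first term satisfies the hypotheses of Lemma~\ref{lm:conv}(iii) with $\rho=C[h]_{2q}$. It remains to apply Lemma~\ref{lm:conv}(iii) to $\nabla\cdot(\bar c\,\Psi_s)$, and Lemma~\ref{lm:conv}(i) to $g_s-\nabla\cdot(\bar c\,\Psi_s)$.\qed

\section{Accelerated Euler scheme as the coarse integrator}\label{sec:acc}

In this section $\G=\G^{\rm acc}$, see~\eqref{eq:acc}.

\subsection{Statement of error estimates}

\begin{theo}\label{theo:acc}
For all $k\in\N_0$ and $q\ge2$ there exists $C$ such that, for all $\Delta T$ and $\delta t$,
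\[
\max_{0\le n\le N}\|\epsilon_n^{(k)}\|_q\le C\Delta T^{(k+1)\alpha},\qquad
\max_{0\le n\le N}[\epsilon_n^{(k)}]_q\le C\Delta T^{(k+2)\alpha}.
\]
\end{theo}

For $k=0$ and white noise, the accelerated scheme has the same order as the exponential Euler scheme. Its advantage lies in the second estimate: its error has small oscillations, so the loss seen in Section~\ref{sec:expo} does not occur.

\subsection{Proof of error estimates}

\begin{lemma}\label{lm:acc}
Let $u$ and $u'$ be regular, and $h=u-u'$. Then
\[
\nn{\Sigma[\RR(u)]}_q\le C\tau^\alpha,\qquad \nn{\Sigma[\RR(u)-\RR(u')]}_q\le C\tau^\alpha\nn{h}_{2q}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:acc}]
By~\eqref{eq:error} and Lemmas~\ref{lm:stab} and~\ref{lm:acc}, $\nn{\epsilon^{(0)}}_q\le C\tau^\alpha$. Assume that $\nn{\epsilon^{(k)}}_q\le C\tau^{(k+1)\alpha}$ for all $q$. Then $u^{(k)}$ is regular, and the same lemmas give $\nn{\epsilon^{(k+1)}}_q\le C\tau^\alpha\nn{\epsilon^{(k)}}_{2q}\le C\tau^{(k+2)\alpha}$.
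\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:acc}]
For $s\in I_m$, let $a=v(\us,y)$ and $b=P_\tau u_m(z)$, and define $a',b'$ in the same way from $u'$. By~\eqref{eq:forms},
\[
\RR_m(u_m)=\sum_i\J_m^{i,\rm f}[\sigma_i(a)-\sigma_i(b)].
\]
By~\eqref{eq:close}, $\|a-b\|_{2q}+\|a'-b'\|_{2q}\le C\tau^\alpha\chi(z,y)$. Lemma~\ref{lm:conv}(i) gives the first estimate. Next,~\eqref{eq:local} and~\eqref{eq:osc} yield $\|a-a'\|_{2q}\le C\|h\|_{2q}$ and
\[
\|a-a'-b+b'\|_q\le C\tau^\alpha\|h\|_q+\|P_{\us-t_m}h_m(y)-P_\tau h_m(z)\|_q\le C\tau^\alpha\chi(z,y)\nn{h}_q .
\]
Hence, by H\"older's inequality, the expression~\eqref{eq:four} has norm at most $C\tau^\alpha\chi(z,y)\nn{h}_{2q}$. Lemma~\ref{lm:conv}(i) gives the second estimate.
\end{proof}

\section{Lower bounds for general coarse integrators}\label{sec:lower}

In this section $f=0$, $\sigma(u)=u$, $u_0=1$ and $Q=(I-A)^{-\nu}$. The filtration is generated by the noise, which we write as
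\[
W^Q=\sum_{r\in\Z^d}\sqrt{\gamma_r}\,\beta_re_r,\qquad\gamma_r=(1+\lambda_r)^{-\nu}.
\]
The $\beta_r$ are complex Brownian motions with $\beta_{-r}=\overline{\beta_r}$ and $\E[\beta_r(t)\overline{\beta_{r'}(t)}]=t\mathbf 1_{r=r'}$. For real $g\in L^2(0,\tau)$, let $\beta_{n,r}(g)=\int_0^\tau g(s)\,d\beta_r(t_n+s)$. Let $\WW_n$ be the $\sigma$-field generated by the noise on $I_n$.

\subsection{Statement of the lower bounds}

We first specify what a coarse integrator knows about the noise. A \emph{coarse information of size $D\ge1$} is a family of deterministic subspaces $V_{n,r}=V_{n,-r}$ of the real space $L^2(0,\tau)$, each of dimension at most $D$. It defines the $\sigma$-fields
\[
\OO_n=\sigma\bigl(\beta_{n,r}(g):\ r\in\Z^d,\ g\in V_{n,r}\bigr),\qquad\OO=\bigvee_n\OO_n .
\]
A coarse integrator based on this information is a family of maps $\G_n:\X_n\to\X_{n+1}$ such that $\G_n(u)$ is measurable with respect to $u$ and $\OO_n$. \emph{Wiener increments} correspond to the case where each $V_{n,r}$ consists of the constants. This case covers the exponential and the implicit Euler schemes. The accelerated scheme uses another information of size $1$.

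A field $X$ is said to have \emph{degree at most $k$} if $X=\sum_SX_S$, where $S$ ranges over the subsets of $\{0,\dots,N-1\}$ with at most $k$ elements, and $X_S\in\X_N$ is measurable with respect to $\OO\vee\bigvee_{n\in S}\WW_n$.

If the coarse integrator is linear, then the parareal iterate $u_N^{(k)}$ has degree at most $k$. This follows by induction from~\eqref{eq:parareal}: the map $\G_n$ preserves the index $S$ of a summand, and the linear map $\F_n$ changes it into $S\cup\{n\}$. The same is true of every method which combines linear coarse and fine integrators linearly and never composes more than $k$ fine ones, for instance variants with overlapping intervals.

\begin{theo}\label{theo:linear}
Let $k\in\N_0$. There exist $c>0$ and $N_0$, depending only on $d,\alpha,T,k$, such that the following holds for $N\ge N_0$ and for every field $X$ of degree at most $k$.

{\rm(i)} If the coarse information consists of the Wiener increments, then
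\[
\|X-u(T)\|_2\ge c\,\Delta T^{(k+1)\alpha}\,\Lambda_N^{\frac12\lceil k/2\rceil}.
\]

{\rm(ii)} If the noise is white, then for every coarse information of size $D$,
\[
\|X-u(T)\|_2\ge c\,(\Delta T/D)^{(k+1)/4}.
\]
\end{theo}

Hence Theorem~\ref{theo:expo} is sharp for all $d$, $\alpha$ and $k$, and the first estimate of Theorem~\ref{theo:acc} is sharp for white noise. This is immediate if $\delta t=0$. By~\eqref{eq:fine}, it remains true as soon as $\delta t^\alpha$ is small compared with the lower bound.

The next result does not require linearity. It allows the coarse correction to change from one iteration to the next, and even to use all the past of the noise.

\begin{theo}\label{theo:general}
Let $k\in\N_0$ and $D\ge1$. There exist $c>0$ and $N_0$, depending only on $d,\alpha,T,k,D$, such that the following holds for $N\ge N_0$, for every $\delta t$ and for every coarse information of size $D$. Let $u_n^{(l)}\in\X_n$, $0\le l\le k$, be any fields such that
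\[
u_{n+1}^{(0)}\quad\text{and}\quad u_{n+1}^{(l+1)}-\F_n(u_n^{(l)}),\quad0\le l<k,
\]
are measurable with respect to $\fil_{t_n}\vee\OO_n$ for every $n$. Then
\[
2\|u_N^{(k)}-u(T)\|_2\ge[u_N^{(k)}-u(T)]_2\ge c\,\Delta T^{(k+2)\alpha}.
\]
\end{theo}

The hypothesis holds for~\eqref{eq:parareal} with any coarse integrator based on the given information. The bound matches the second estimate of Theorem~\ref{theo:acc}, for all $d$, $\alpha$ and $k$.

\subsection{Wiener chaos coefficients of the solution}

In the proofs, $N_0$ is large enough that $\tau\le1$. For $r,r'\in\Z^d$, let
\[
K_{r,r'}(s)=e^{-\lambda_rs-\lambda_{r'}(\tau-s)},\qquad s\in[0,\tau].
\]
The fine solution starting from $w\in\X_n$ has conditional mean $P_{t-t_n}w$ given $\fil_{t_n}$. It\^o's isometry therefore gives
\begin{equation}\label{eq:link}
\E\Bigl[\widehat{\F_n(w)}(r')\,\overline{\beta_{n,r'-r}(g)}\Bigm|\fil_{t_n}\Bigr]
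=\sqrt{\gamma_{r'-r}}\;\hat w(r)\int_0^\tau K_{r,r'}(\us)g(s)\,ds .
\end{equation}

A \emph{chain} of length $M$ consists of integers $0\le n_1<\dots<n_M<n_{M+1}=N$ and frequencies $r_1,\dots,r_M\in\Z^d$. We set $r_0=0$, and $l_j=n_{j+1}-n_j-1$. To each chain attach unit vectors $g_1,\dots,g_M\in L^2(0,\tau)$, and let
\[
Y=\prod_{j=1}^MY_j,\qquad Y_j=\beta_{n_j,r_j-r_{j-1}}(g_j).
\]
For fixed $M$, the variables $Y$ attached to distinct chains are orthonormal. Indeed, two distinct chains differ in the set $\{n_j\}$ or in one of the differences $r_j-r_{j-1}$. Apply~\eqref{eq:link} to the exact flow on the intervals $I_{n_j}$, and take conditional means on the other intervals. Since $\E u(t_{n_1})=1$, we obtain
\begin{equation}\label{eq:chain}
\E\bigl[\hat u(T,r_M)\overline Y\bigr]=\prod_{j=1}^M\sqrt{\gamma_{r_j-r_{j-1}}}\,\langle K_{r_{j-1},r_j},g_j\rangle\,e^{-\lambda_{r_j}l_j\tau}.
\end{equation}

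Let $\delta_n(r,r')$ be the distance from $K_{r,r'}$ to $V_{n,r'-r}$ in $L^2(0,\tau)$. If $\delta_{n_j}(r_{j-1},r_j)>0$, the \emph{hidden choice} of $g_j$ is the normalized projection of $K_{r_{j-1},r_j}$ on the orthogonal complement of $V_{n_j,r_j-r_{j-1}}$. With this choice, the inner product in~\eqref{eq:chain} equals $\delta_{n_j}(r_{j-1},r_j)$, and the centered Gaussian variable $Y_j$ is independent of $\OO_{n_j}$. We shall also use that $\gamma_r\ge c\tau^\nu$ when $\lambda_r\tau$ is bounded, and that $\tau^{1+\nu-d/2}=\tau^{2\alpha}$.

\subsection{Proof of Theorem~\ref{theo:linear}}

Let $S'$ have $k+1$ elements. For $n\in S'$, let $\xi_n$ be square integrable and $\WW_n$-measurable, with $\E[\xi_n|\OO_n]=0$. Then
\begin{equation}\label{eq:orth}
\E\Bigl[X(x)\prod_{n\in S'}\xi_n\Bigr]=0 .
\end{equation}
Indeed, for each summand $X_S$ there exists $n\in S'\setminus S$, and it suffices to condition on $\OO_n\vee\bigvee_{m\ne n}\WW_m$.

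\begin{proof}[Proof of {\rm(i)}]
Let $N'=\lfloor N/(k+1)\rfloor$. Consider the chains of length $k+1$ such that
\[
\begin{aligned}
&l_j=0,&&2\le\lambda_{r_j}\tau\le3&&\text{for odd }j,\\
&0\le l_j<N',&&\lambda_{r_j}(l_j+1)\tau\le1&&\text{for even }j.
\end{aligned}
\]
Every such choice of the pairs $(l_j,r_j)$ defines a chain, since $n_1=N-\sum_j(l_j+1)\ge0$.

For each $j$, one of the two numbers $\lambda_{r_{j-1}}\tau$ and $\lambda_{r_j}\tau$ lies in $[0,1]$, and the other one in $[2,3]$. The function $\theta\mapsto K_{r_{j-1},r_j}(\tau\theta)$ thus belongs to a fixed compact set of nonconstant functions in $L^2(0,1)$. Hence $\delta_{n_j}(r_{j-1},r_j)^2\ge c\tau$. With the hidden choice of all the $g_j$, the square of~\eqref{eq:chain} is at least $(c\tau^{1+\nu})^{k+1}$.

We now count these chains. For odd $j$, there are at least $c\tau^{-d/2}$ choices of $(l_j,r_j)$. A centered ball of any radius $R>0$ contains at least $cR^d$ lattice points. So for even $j$ the number of choices is at least
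\[
c\sum_{l=0}^{N'-1}\bigl((l+1)\tau\bigr)^{-d/2}=c\tau^{-d/2}\Lambda_{N'}\ge c'\tau^{-d/2}\Lambda_N .
\]
There are $\lceil k/2\rceil$ even indices. The fields $Ye_{r_{k+1}}$ are orthonormal in $L^2(\Omega\times\T^d)$, and orthogonal to $X$ by~\eqref{eq:orth}. Bessel's inequality gives
\[
\|X-u(T)\|_2^2\ge\E|X-u(T)|_{L^2}^2\ge c\,\tau^{(1+\nu-d/2)(k+1)}\Lambda_N^{\lceil k/2\rceil}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Here $d=1$ and $\gamma_r=1$. Let $\Phi_n$ be the exact flow on $I_n$, and set
\[
U_n=\int_\T\Phi_n(1)(x)\,dx,\qquad\xi_n=U_n-\E[U_n|\OO_n].
\]
Translations of the noise multiply each $\beta_r$ by a phase. They preserve its law, the $\sigma$-field $\OO_n$ and $U_n$, hence also $\xi_n$. Therefore $\E[\Phi_n(1)(x)\xi_n]$ does not depend on $x$, and it equals $\E[U_n\xi_n]=\E\xi_n^2$. By linearity and independence, if $\Theta$ is square integrable and $\fil_{t_n}$-measurable, then
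\[
\E[\Theta\,u(t_{n+1})|\WW_n]=\Phi_n\bigl(\E[\Theta\,u(t_n)]\bigr).
\]
An induction over the intervals gives $\E[u(T,x)\prod_{n\in S'}\xi_n]=\prod_{n\in S'}\E\xi_n^2$ for all $x$ and $S'$. The products $\prod_{n\in S'}\xi_n$ are mutually orthogonal. By~\eqref{eq:orth} and Bessel's inequality,
\begin{equation}\label{eq:Bessel}
\|X-u(T)\|_2^2\ge\binom N{k+1}\Bigl(\min_n\E\xi_n^2\Bigr)^{k+1}.
\end{equation}

The component of $U_n$ in the second Wiener chaos is
\[
\sum_{r\in\Z}\ \iint_{t_n<s<s'<t_{n+1}}e^{-\lambda_r(s'-s)}\,d\beta_r(s)\,d\beta_{-r}(s').
\]
For $r\ge1$, write $\beta_r=(b+{\rm i}b')/\sqrt2$ with independent real Brownian motions $b,b'$. The terms $r$ and $-r$ add up to the sum of the two iterated integrals, with respect to $b$ and to $b'$, of the symmetric kernel $H_r(s,s')=e^{-\lambda_r|s-s'|}$. Their sum has variance $\|H_r\|_{\rm HS}^2$, where $H_r$ is viewed as an operator on $L^2(0,\tau)$.

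Conditioning on $\OO_n$ preserves each Wiener chaos, and replaces $H_r$ by $\Pi H_r\Pi$, where $\Pi$ is the orthogonal projection on $V_{n,r}$, see~\cite{Ja}. The operator norm of $H_r$ is at most $2/\lambda_r$, and $\Pi$ has rank at most $D$. Thus
\[
\|H_r\|_{\rm HS}^2=\frac\tau{\lambda_r}-\frac{1-e^{-2\lambda_r\tau}}{2\lambda_r^2},\qquad
\|\Pi H_r\Pi\|_{\rm HS}^2\le\frac{4D}{\lambda_r^2}.
\]
The difference of these two numbers is at least $\tau/(2\lambda_r)$ when $\lambda_r\tau\ge9D$. Different values of $r\ge1$ give orthogonal contributions, so
\[
\E\xi_n^2\ge\sum_{r\ge1,\ \lambda_r\tau\ge9D}\frac\tau{2\lambda_r}\ge c\,\tau\,(\tau/D)^{1/2}.
\]
Inserting this in~\eqref{eq:Bessel}, with $N\tau=T$, proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:general}}

Let $R=\lceil\tau^{-1/2}\rceil$, and consider the boxes
\[
B_j=\{r\in\Z^d:\ 2jR\le r^1<(2j+1)R,\ \ 0\le r^i<R\text{ for }2\le i\le d\}.
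\]
We use the $R^{d(k+2)}$ chains of length $k+2$ with $n_j=N-k-3+j$ and $r_j\in B_j$. They occupy the last $k+2$ intervals, so all the $l_j$ vanish. All the numbers $\lambda_{r_j}\tau$ are bounded by some $\bar\omega=\bar\omega(d,k)$.

\medskip
{\bf Step 1.} \emph{At least half of these chains satisfy $\delta_{n_j}(r_{j-1},r_j)^2\ge c\tau$ for all $j\ge2$.}

Fix $\eta>0$. By linear independence and compactness, there exists $c_0>0$ such that
\[
\Bigl|\sum_{l=0}^Da_le^{\omega_l\,\cdot}\Bigr|_{L^2(0,1)}\ge c_0\sum_{l=0}^D|a_l|
\]
for all real $a_l$, whenever $\omega_0,\dots,\omega_D\in[-\bar\omega,\bar\omega]$ are at mutual distances at least $\eta$. Let $V\subset L^2(0,1)$ have dimension at most $D$. The projections of these $D+1$ exponentials on $V$ are linearly dependent, so one of the exponentials is at distance at least $c_0$ from $V$. Consequently, the set of $\omega\in[-\bar\omega,\bar\omega]$ with ${\rm dist}(e^{\omega\,\cdot},V)<c_0$ is covered by $D$ intervals of length $2\eta$.

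Let $(r,r')\in B_{j-1}\times B_j$ and $\rho=r'-r$. One has
\[
K_{r,r'}(\tau\theta)=e^{-\lambda_{r'}\tau}e^{\omega\theta},\qquad
\omega=(\lambda_{r'}-\lambda_r)\tau=4\pi^2\tau\,(2r\cdot\rho+|\rho|^2).
\]
Call the pair \emph{bad} if $\delta_{n_j}(r,r')<c_0e^{-\bar\omega}\sqrt\tau$. Then $\omega$ lies in a union of $D$ intervals of length $2\eta$, which depends only on $j$ and $\rho$. Fix $\rho$ and $r^2,\dots,r^d$. Since $\rho^1>R$, increasing $r^1$ by one increases $\omega$ by $8\pi^2\tau\rho^1\ge1/R$. So at most $D(1+2\eta R)$ values of $r^1$ are bad. There are at most $(2R)^d$ values of $\rho$, hence the proportion of bad pairs is at most $2^dD(R^{-1}+2\eta)$. Choose $\eta$ small and $N_0$ large, so that this is at most $1/(2k+2)$. A union bound over $j=2,\dots,k+2$ concludes Step~1.

\medskip
{\bf Step 2.} \emph{Orthogonality.}

For each chain given by Step~1, let $g_1$ be the normalization of $K_{0,r_1}$, and make the hidden choice of $g_2,\dots,g_{k+2}$. The square of~\eqref{eq:chain} is then at least $(c\tau^{1+\nu})^{k+2}$. We claim that
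\[
\E\bigl[\hat u_N^{(k)}(r_{k+2})\overline{Y_1\cdots Y_{k+2}}\bigr]=0 .
\]
The variable $Y_{k+2}$ is centered and independent of $\fil_{t_{N-1}}\vee\OO_{N-1}$. If $k\ge1$, we may therefore replace $u_N^{(k)}$ by $\F_{N-1}(u_{N-1}^{(k-1)})$. By~\eqref{eq:link}, the expectation is a deterministic multiple of $\E[\hat u_{N-1}^{(k-1)}(r_{k+1})\overline{Y_1\cdots Y_{k+1}}]$. After $k$ such steps, it is a multiple of $\E[\hat u_{N-k}^{(0)}(r_2)\overline{Y_1Y_2}]$. Now $n_2=N-k-1$, so $u_{N-k}^{(0)}$ and $Y_1$ are measurable with respect to $\fil_{t_{n_2}}\vee\OO_{n_2}$. Since $Y_2$ is centered and independent of this $\sigma$-field, the claim follows.

\medskip
{\bf Step 3.} \emph{Conclusion.}

Let $h=u_N^{(k)}-u(T)$. By Steps~1 and~2 and Bessel's inequality,
\[
\sum_{r\in B_{k+2}}\E|\hat h(r)|^2\ge\tfrac12R^{d(k+2)}(c\tau^{1+\nu})^{k+2}\ge c'\tau^{2(k+2)\alpha}.
\]
Let $z=(((4k+10)R)^{-1},0,\dots,0)$, so that $|z|\le\sqrt\tau$. For $r\in B_{k+2}$ one has $r\cdot z\in[\frac25,\frac12]$, hence $|e_r(z)-1|\ge1$. By Parseval's identity, the sum above is at most $\E|h(\cdot+z)-h|_{L^2}^2\le[h]_2^2$.\qed

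\section{Analysis of the computational cost}\label{sec:cost}

We return to the general setting of Section~\ref{sec:setting}. We count as one operation a single step of an integrator, or the addition of two fields. The sequential scheme reaches the accuracy $\delta t^\alpha$ with $T/\delta t$ operations. For a fixed number $K$ of iterations, the parareal algorithm uses $O(\delta t^{-1})$ operations, and its parallel time is of size $N+J$. This is minimal when $\Delta T$ is of size $\delta t^{1/2}$, and the error must then be of order $2\alpha$ in $\Delta T$. With the accelerated scheme, $K=1$ suffices. With the exponential Euler scheme and white noise, $K=2$ suffices and $K=1$ does not.

Because the order grows without bound with $K$, nesting the algorithm reduces the parallel time much further. Let $L\in\N$ and $\delta t=TN^{-L}$. For $0\le l\le L$, divide $[0,T]$ into $N^l$ equal intervals, called intervals of level $l$. Let $\F_I$ be the fine integrator on the interval $I$. Define $\widetilde\F_I=\F_I$ if $I$ has level $L$. If $I$ has level $l<L$, let $\widetilde\F_I(w)$ be the final value after $K$ parareal iterations on $I$, started from $w$. These iterations use the $N$ subintervals $I'$ of level $l+1$, the coarse integrator $\G^{\rm expo}$, and the maps $\widetilde\F_{I'}$ in place of the fine integrators.

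\begin{theo}\label{theo:cost}
Let $L\in\N$ and $K=\lceil4L/\alpha\rceil$. For every $q\ge2$,
\[
\|\widetilde\F_{[0,T]}(u_0)-u(T)\|_q\le C\delta t^\alpha .
\]
The computation requires at most $C\delta t^{-1}$ operations and parallel time $C\delta t^{-1/L}$. The constants may depend on $L$ and $T$, but not on $N$.
\end{theo}

\begin{proof}
The increments of all levels are obtained by summation, with $O(N^L)$ operations in time $O(LN)$. The number of operations $W_l$ and the parallel time $D_l$ for one interval of level $l$ satisfy
\[
W_l\le KNW_{l+1}+CN,\qquad D_l\le KD_{l+1}+CN .
\]
Hence $W_0\le CN^L$ and $D_0\le CN$.

Call a field $w$ \emph{admissible} if, for all $q$, one has $\|w\|_q\le C$ and
\[
\|w(x)-w(y)\|_q\le C(|x-y|+\sqrt{\delta t})^{2\alpha}.
\]
We prove, by downward induction on $l$, that
\begin{equation}\label{eq:nested}
\|\widetilde\F_I(w)-\F_I(w)\|_q\le CN^{-L-l}
\end{equation}
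for every interval $I$ of level $l$ and every admissible $w$ which is measurable at the left endpoint of $I$. The constant depends on $w$ only through its admissibility constants. For $l=L$ there is nothing to prove.

Let $l<L$. Denote by $\tilde u^{(k)}$ the iterates which define $\widetilde\F_I(w)$, and by $u^{(k)}$ the parareal iterates on $I$ computed with the maps $\F_{I'}$. Their coarse step $\tau$ satisfies $\delta t\le\tau\le T/N$, so $\nn{w}_q\le C$. This is the only property of the initial condition used in Section~\ref{sec:expo}. By Theorem~\ref{theo:expo} and~\eqref{eq:Lambda},
\begin{equation}\label{eq:exactit}
\|u_N^{(K)}-\F_I(w)\|_q\le CN^{-\alpha K/2}\le CN^{-2L}.
\end{equation}
By~\eqref{eq:parareal} and~\eqref{eq:forms}, $u_n^{(k)}$ is the sum of $P_{n\tau}w$ and of finitely many terms covered by Lemma~\ref{lm:conv}(ii) with $\rho\le C$. So it is admissible.

We claim that $\|\tilde u^{(k)}-u^{(k)}\|_q\le CN^{-L-l}$ for $k\le K$. For $k=0$ the two sequences coincide. Assume the claim for $k$. Since $N^{-L}\le C\delta t^\alpha$, the fields $\tilde u_n^{(k)}$ are admissible. The difference $\tilde u^{(k+1)}-u^{(k+1)}$ satisfies the recursion of Lemma~\ref{lm:stab}(ii), with
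\[
X_n=\RR_n(\tilde u_n^{(k)})-\RR_n(u_n^{(k)})+(\widetilde\F_{I_n'}-\F_{I_n'})(\tilde u_n^{(k)}),
\]
where $I_n'$ is the $n$-th subinterval. Lemma~\ref{lm:stab}(iii) and~\eqref{eq:nested} at level $l+1$ give
\[
\|\Sigma[X]\|_q\le CN^{-L-l}+CN\cdot N^{-L-l-1}.
\]
This proves the claim. Together with~\eqref{eq:exactit}, it proves~\eqref{eq:nested} at level $l$. The theorem follows from the case $l=0$ and~\eqref{eq:fine}.
\end{proof}

\section{Proof of Lemma~\ref{lm:conv}}\label{sec:aux}

Fix $n$ and $x$. For $s\in I_m$ with $m<n$, write $j=n-m$, $\kappa=\kappa_\bullet(s)$ and $t=t_n-\kappa$. Then $t\ge t_n-s$, and $t\in[j\tau/2,j\tau]$ if $j\ge2$. By the stochastic Fubini theorem, $S_n^\bullet(x)$ is the integral against $Z^i$ of
\[
\psi_x(s,y)=\int_{\T^d}p_{t_n-t_{m+1}}(x-z)\,p_{t_{m+1}-\kappa}(z-y)\,g_s(z,y)\,dz .
\]
We bound it by means of~\eqref{eq:BDG}. Given $x'$, let $(x_\theta)_{\theta\in[0,1]}$ be a geodesic from $x$ to $x'$. By~\eqref{eq:kernel}, for all $t'>0$,
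\begin{equation}\label{eq:incr}
|p_{t'}(x-z)-p_{t'}(x'-z)|\le C\frac{|x-x'|}{\sqrt{t'}}\int_0^1p_{2t'}(x_\theta-z)\,d\theta .
\end{equation}

\begin{proof}[Proof of {\rm(i)}]
Since $t_{m+1}-\kappa\le\tau$, the bound~\eqref{eq:kernel} absorbs the weight $\chi$, and gives $\|\psi_x(s,y)\|_q\le C\rho_mp_{2t}(x-y)$. By~\eqref{eq:pstar},
\[
\int_{I_m}\bigl\|\,|\psi_x(s)|_*\bigr\|_q^2\,ds\le C\rho_m^2\int_{I_m}(t_n-s)^{2\alpha-1}ds\le C\rho_m^2\tau^{2\alpha}j^{2\alpha-1}.
\]
This proves the first estimate, which implies $\|S^\bullet\|_q\le C\max_m\rho_m$.

Let $|x-x'|\le\sqrt\tau$. If $j\ge2$, then~\eqref{eq:incr} with $t'=(j-1)\tau$ gives
\[
\|\psi_x(s,y)-\psi_{x'}(s,y)\|_q\le C\rho_mj^{-1/2}\int_0^1p_{2t}(x_\theta-y)\,d\theta .
\]
If $j=1$, we use the triangle inequality. Thus $[S_n^\bullet]_q^2\le C\tau^{2\alpha}\max_m\rho_m^2\sum_{j\ge1}j^{2\alpha-2}$, and the series converges since $\alpha<\frac12$.
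\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Now $\psi_x(s,y)=p_t(x-y)g_s(y)$. For $j\ge2$, the bound~\eqref{eq:kernel} gives
\[
|p_{t_n-\us}-p_{t_n-t_m}|\le C\int_{(j-1)\tau}^{j\tau}p_{2t'}\,\frac{dt'}{t'} .
\]
The norm $|\cdot|_*$ of the right-hand side is at most $Cj^{-1}(j\tau)^{\alpha-1/2}$. Treating $j=1$ by the triangle inequality, we get $\|S_n^{\rm f}-S_n^{\rm c}\|_q^2\le C\rho^2\tau^{2\alpha}\sum_{j\ge1}j^{2\alpha-3}$.

Next, by~\eqref{eq:incr} or the triangle inequality, and since $t\ge t_n-s$,
\[
\|S_n^\bullet(x)-S_n^\bullet(x')\|_q^2\le C\rho^2\int_0^\infty\min\Bigl(1,\frac{|x-x'|^2}{t'}\Bigr)(t')^{2\alpha-1}dt'\le C\rho^2|x-x'|^{4\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
If $\nu=0$, then $2\alpha-1=-\frac d2$, and the claim is the first estimate of (i). Assume that $\nu>0$. The term $j=1$ contributes at most $C\tau^{2\alpha}\rho^2$ to the right-hand side of~\eqref{eq:BDG}. For $j\ge2$, we bound
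\[
P_\varrho\psi_x(s,z)=\int_{\T^d}p_\varrho(z-y)\,p_t(x-y)\,\nabla\cdot\Psi_s(y)\,dy
\]
either directly or after an integration by parts. With~\eqref{eq:kernel}, this gives
\[
\|P_\varrho\psi_x(s,z)\|_q\le C\rho\,\min\bigl(1,\sqrt{\tau/\varrho}+\sqrt{\tau/t}\bigr)\,p_{2(\varrho+t)}(x-z).
\]
Insert this in~\eqref{eq:Mink}, integrate over $s\in I_m$, and substitute $\varrho=\tau a$. Since $\tau^{1+\nu-d/2}=\tau^{2\alpha}$, the terms $j\ge2$ contribute at most
\[
C\rho^2\tau^{2\alpha}\sum_{j=1}^N\int_0^\infty a^{\nu-1}\Bigl(\min\bigl(1,a^{-1}\bigr)+\frac1j\Bigr)(a+j)^{-d/2}\,da .
\]
It remains to bound this sum by $C\Lambda_N$. Since $0<\nu<\frac d2$, the part containing $1/j$ equals $C\sum_{j\le N}j^{2\alpha-2}$, which is bounded. In the other part, the range $a\le1$ gives at most $\Lambda_N/\nu$. For $a\ge1$,
\[
\sum_{j=1}^N(a+j)^{-d/2}\le a^{1-d/2}\int_0^{N/a}(1+b)^{-d/2}\,db\le a^{1-d/2}\Lambda_N .
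\]
So this range gives at most $\Lambda_N\int_1^\infty a^{2\alpha-2}da\le C\Lambda_N$.
\end{proof}

\end{document}
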